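\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Cbb{\mathbb{C}}
\newcommand\Abb{\mathbb{A}}
\newcommand\Abf{\mathbf{A}}
\newcommand\Gbf{\mathbf{G}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Scal{\mathcal{S}}
\newcommand\Ebar{\overline{E}}
\newcommand\Add{\operatorname{Add}}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\im{\operatorname{im}}
\newcommand\dom{\operatorname{dom}}
\newcommand\holim{\operatorname*{holim}}
\newcommand\colim{\operatorname*{colim}}
\newcommand{\limn}[1]{\operatorname{lim}^{#1}}

\title[On the additivity of strong homology]{On the additivity of strong homology beyond the continuum and beyond local compactness}
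\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show, with no large cardinal hypothesis, that it is consistent that $2^{\aleph_0}=\aleph_{\omega+1}$ and that strong homology is compactly supported on all locally compact metrizable spaces of weight less than $\beth_\omega$. In the same model it is additive on all metrizable spaces of such weight which are finite unions of locally compact subspaces. Both assertions hold with coefficients in any spectrum, and the value of the continuum is the least possible. One strongly compact cardinal suffices to remove the bound on the weight. The main new tool is a stepping-up theorem for the vanishing of derived limits, proved by adding Cohen subsets of uncountable cardinals.
\end{abstract}

\maketitle

\section{Introduction}

A homology theory for general spaces should respect two kinds of approximation: from outside, by polyhedra, and from inside, by compact subsets. Strong homology \cite{SSH} is designed around the first. Whether it also respects the second depends on the axioms of set theory. The properties at issue are the following; the first is Milnor's \cite{Milnor}.

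\begin{defn}
A homology theory $h_*$ is \emph{additive} on a class of spaces if $\bigoplus_\xi h_p(X_\xi)\to h_p(X)$ is an isomorphism for every integer $p$ whenever a space $X$ in the class is the topological sum of the spaces $X_\xi$. It is \emph{compactly supported} on the class if $\colim_K h_p(K)\to h_p(X)$ is an isomorphism for all such $p$ and $X$, where $K$ ranges over the compact subsets of $X$.
\end{defn}

Marde\v{s}i\'c and Prasolov \cite{MP} showed that under the Continuum Hypothesis strong homology has neither property, even on locally compact separable metric spaces. Building on \cite{BL}, Bannister, Bergfalk, and Moore \cite{BBM} proved that it has both on that class after adding a weakly compact number of Hechler reals. The closest subsequent work is due to Bannister. Extending \cite{BHL}, he showed that adding $\beth_\omega(\lambda)$ Cohen reals secures both properties for locally compact metric spaces of weight at most $\lambda$ \cite{Ban1}. He then showed that, for integer coefficients, this conclusion is equivalent to the vanishing of the higher derived limits of one inverse system $\Abf_\lambda$ \cite{Ban2}.

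These theorems concern locally compact spaces, and they reach a given weight by making the continuum larger than it. We remove both restrictions. Say that a metrizable space has \emph{finite rank} if it is a union of finitely many locally compact subspaces. Examples include the metric fan, finite-dimensional simplicial complexes with the metric topology, and all finite Boolean combinations of closed subsets of the Hilbert cube. We also allow coefficients in any spectrum $E$, writing $\Ebar_*$ for the associated strong homology theory (see Section \ref{sec:top}). When $E$ is the Eilenberg--Mac Lane spectrum of a group $M$, this is the usual $\overline{H}_*(\,\cdot\,;M)$.

\begin{thm}\label{main}
If ZFC is consistent, then so is ZFC together with $2^{\aleph_0}=\aleph_{\omega+1}$ and the following assertions, for every spectrum $E$.
\begin{enumerate}
\item $\Ebar_*$ is compactly supported on the locally compact metrizable spaces of weight less than $\beth_\omega$.
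\item $\Ebar_*$ is additive on the metrizable spaces of finite rank and weight less than $\beth_\omega$.
\end{enumerate}
\end{thm}

Here $\beth_\omega$ is computed in the final model. The theorem therefore covers the weights $2^{\aleph_0}$, $2^{2^{\aleph_0}}$, and so on, and in particular all spaces of the indicated kinds in $V_{\omega+\omega}$. Moreover, $\beth_2$ can be made as large as we please while the continuum stays fixed. To pass $\beth_\omega$ we use a large cardinal.

\begin{thm}\label{main2}
If ZFC is consistent with the existence of a strongly compact cardinal, then it is consistent with $2^{\aleph_0}=\aleph_{\omega+1}$ together with assertions (1) and (2) of Theorem \ref{main} for spaces of all weights.
\end{thm}

The value of the continuum in these theorems is optimal. Casarosa and Lambie-Hanson \cite[Theorem A]{CL} proved that if $\limn{s}\Abf_\omega[M]=0$ for all $s\geq1$ and all abelian groups $M$, then $2^{\aleph_0}\geq\aleph_{\omega+1}$, and by Theorem \ref{equiv} below either (1) or (2) implies this vanishing. Metrizability cannot be dropped, by the ZFC counterexamples of \cite{Prasolov,BL2}. Local compactness cannot be dropped from (1), by examples of Lisica recalled in \cite[\S1]{BBM}. We do not determine the consistency strength of the conclusion of Theorem \ref{main2}, and we do not treat spaces of infinite rank.

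The argument has three parts. We first prove a higher-dimensional form of Solovay's lemma that mutually generic extensions intersect in the ground model \cite{Solovay}. This lets us pull trivializations of cocycles back from generic extensions. We next show that vanishing of derived limits at all widths below $\mu$ is converted, by adding $\theta\geq\mu^{+\omega}$ Cohen subsets of $\mu$, into vanishing at all widths up to $\theta$. Some such forcing argument is needed: vanishing passes from width $\omega$ to larger widths in degree $1$ \cite{Bergfalk}, but need not do so in higher degrees \cite{BC}. The plan of trivializing a cocycle on a set of generic functions and then extending the trivialization comes from \cite{BL,BHL}, and the use of injective coefficients from \cite{Ban1}. The case $\mu=\omega$ of our result is a form of the theorems of \cite{BHL,Ban1}. Finally, we show in ZFC that vanishing with arbitrary coefficients implies (1) and (2).

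\section{Background and preliminary definitions}

Our reference for forcing is \cite{Jech}. We write $\Add(\mu,\theta)$ for the poset of partial functions from $\theta$ to $\mu$ of size less than $\mu$. A poset is $\mu$-closed if descending sequences of length less than $\mu$ have lower bounds. We use Easton's lemma in this form: if $\mu$ is regular, $\Cbb$ is $\mu$-c.c., and $\Abb$ is $\mu$-closed, then every sequence of ordinals of length less than $\mu$ in an extension by $\Cbb\times\Abb$ lies in the extension by $\Cbb$. For a tuple $\vec x$, the tuple $\vec x^{\,j}$ is obtained by deleting the entry in position $j$, counting from $0$. Finite sets of integers are identified with increasing tuples.

A double complex $D=(D^{r,l})_{r,l\geq0}$ has commuting differentials $d$, raising $r$, and $\partial$, raising $l$. Its \emph{rows} are the complexes for $d$ and its \emph{columns} those for $\partial$. The differential of $\Tot D$ is $d+(-1)^r\partial$.

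\begin{lem}\label{chase}
Let $D$ be a double complex and $k\geq0$.
\begin{enumerate}
\item[(a)] Suppose $z\in D^{k,0}$, $dz=0$, and $\partial z\in\im d$. If the rows are exact at $D^{k+1-l,l}$ for $2\leq l\leq k+1$, then $z$ is the $(k,0)$-component of a cocycle of $\Tot D$.
\item[(b)] Suppose $w$ is a $k$-cocycle of $\Tot D$ whose $(0,k)$-component is in $\im\partial$. If the columns are exact at $D^{r,k-r}$ for $1\leq r\leq k$, then $w$ is a coboundary, and hence its $(k,0)$-component is in $\im d$.
\end{enumerate}
In particular, $H^k(\Tot D)=0$ if all columns, or all rows, are exact in total degree $k$.
\end{lem}

\begin{proof}
For (a), put $z_0=z$ and successively solve $dz_{l+1}=\pm\partial z_l$ with $z_l\in D^{k-l,l}$. At the end $\partial z_k\in D^{0,k+1}$ is $d$-closed, hence zero. For (b), subtract coboundaries to remove the components of $w$ in order of increasing $r$. At each stage the first remaining component is $\partial$-closed.
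\end{proof}

Let $T$ be a set partitioned into \emph{blocks}, and let $M$ be an abelian group. For $S\subseteq T$, let $M(S)$ be the group of functions $S\to M$ whose support meets only finitely many blocks.

\begin{defn}
Let $\Fcal=(F_x)_{x\in X}$ be a family of subsets of $T$. For $\vec x\in X^r$ put $F_{\vec x}=\bigcap_{j<r}F_{x_j}$, the empty intersection being $T$. Define a complex by
\[
K^r(\Fcal,M)=\prod_{\vec x\in X^r}M(F_{\vec x})\quad(r\geq0),\qquad
d\Phi(\vec x)=\sum_j(-1)^j\,\Phi(\vec x^{\,j})\restriction F_{\vec x}.
\]
For $S\subseteq T$, the cochains supported in $S$ form a direct summand $K(\Fcal,M)|S$; the projection to it is written $\Phi\mapsto\Phi|S$. The family $\Fcal$ is \emph{$k$-exact on $S$} if $K(\Fcal,M)|S$ is exact in degrees at most $k$ for every $M$. We omit $S$ when $S=T$, and omit $k$ when this holds for all $k$.
\end{defn}

Exactness on $S$ passes to subsets of $S$. Also, $\Fcal$ is exact on each of its members $F_x$, since $\Phi\mapsto\Phi(x,\cdot\,)$ contracts $K(\Fcal,M)|F_x$. Call the groups $\bigoplus_\theta(\mathbb{Q}\oplus\mathbb{Q}/\Z)$, for ordinals $\theta$, \emph{standard}. They are divisible and are unchanged by forcing, and every abelian group embeds in one of them.

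\begin{lem}\label{compare}
Let $\Fcal$ and $\Gcal$ be families on $T$, and let $k\geq1$.
\begin{enumerate}
\item[(a)] If $\Gcal$ is $k$-exact on $S$ and $\Fcal$ is $k$-exact on each member of $\Gcal$, then $\Fcal$ is $k$-exact on $S$. The second hypothesis holds if each member of $\Gcal$ is contained in a member of $\Fcal$.
\item[(b)] If $\Gcal$ is a $(k-1)$-exact subfamily of $\Fcal$, then any cocycle in $K^k(\Fcal,M)$ whose restriction to $\Gcal$ is a coboundary is itself a coboundary.
\item[(c)] If $\Fcal$ is $(k-1)$-exact and $H^k(K(\Fcal,M))=0$ for all standard $M$, then $\Fcal$ is $k$-exact.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gcal=(G_y)_{y\in Y}$ and let $D^{r,l}=\prod_{\vec x\in X^r,\,\vec y\in Y^l}M(F_{\vec x}\cap G_{\vec y}\cap S)$, with $S=T$ in (b). In (a), the columns, and the rows with $l\geq1$, are exact in degrees at most $k$. Apply both parts of Lemma \ref{chase} to a cocycle of degree at most $k$ in row $0$. In (b), a cocycle $\Phi$ gives a total cocycle $w(\vec x,\vec y)=\Phi(\vec x^\frown\vec y)$, and Lemma \ref{chase}(b) applies. For (c), embed a given group in a standard one and use the long exact sequence, noting that $K(\Fcal,\cdot\,)$ is an exact functor.
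\end{proof}

Our main example is $T=\lambda\times\omega$, with blocks $\{\xi\}\times\omega$ and the family
\[
\Ical_\lambda=(I(f))_{f\in{}^\lambda\omega},\qquad I(f)=\{(\xi,m)\mid \xi\in\dom f,\ m\leq f(\xi)\}.
\]
The groups $M(I(f))$, with restriction maps, form the inverse system $\Abf_\lambda[M]$. Its limit is $M(\lambda\times\omega)$, since a set meeting infinitely many blocks has infinite intersection with some $I(f)$. The groups $K^{s+1}(\Ical_\lambda,M)$ for $s\geq0$ form the \v{C}ech complex which computes $\limn{s}\Abf_\lambda[M]$ (see \cite[\S2]{BBM}). Therefore
\[
\Ical_\lambda\text{ is exact}\iff\limn{s}\Abf_\lambda[M]=0\text{ for all }s\geq1\text{ and all }M.
\]
This holds for finite $\lambda$, since the system then has a cofinal tower of surjections.

\section{Mutual genericity in higher dimensions}

If $\Pbb$ is a forcing and $B$ is a $\Pbb$-name for an abelian group, let $\Gamma(\Pbb,B)$ be the group of names for elements of $B$, modulo forced equality. We omit checks on names. By the maximal principle, $\Gamma(\Pbb,\cdot\,)$ takes sequences forced to be exact to exact sequences, and commutes with products indexed by ground model sets. For $B$ in the ground model, $\Gamma(\Pbb\times\Pbb',B)$ is the group of $\Pbb$-names for elements of $\Gamma(\Pbb',B)$ as computed in $V^\Pbb$.

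Given forcings $\Pbb_0,\dots,\Pbb_{m-1}$, write $\Pbb_\sigma=\prod_{i\in\sigma}\Pbb_i$ for $\sigma\subseteq m$. For an abelian group $B$ define
\[
L^l(\vec\Pbb,B)=\bigoplus_{\sigma\in[m]^l}\Gamma(\Pbb_\sigma,B),\qquad(\partial z)_\sigma=\sum_j(-1)^jz_{\sigma^j},
\]
where names over a factor are regarded as names over the product. Thus $L^0=B$. For $m=2$, exactness in degree $1$ is the lemma of Solovay mentioned above.

\begin{thm}\label{mutual}
The complex $L(\vec\Pbb,B)$ is exact in all degrees less than $m$.
\end{thm}

\begin{proof}
For a single forcing $\Pbb$, the groups $\Gamma(\Pbb^r,B)$ for $r\geq0$ also form a complex, with $d$ the alternating sum of the maps induced by the projections $\Pbb^{r+1}\to\Pbb^r$ omitting one coordinate. Consider two statements.
\begin{itemize}
\item[$(\mathrm S_k)$] Every complex $\Gamma(\Pbb^\bullet,B)$ is exact in degree $k$.
\item[$(\mathrm L_k)$] Every complex $L(\vec\Pbb,B)$ with $m>k$ is exact in degree $k$.
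\end{itemize}
We show by induction on $k$ that every forcing forces both. The case $k=0$ is clear. Let $k\geq1$, and work in an arbitrary generic extension.

For $(\mathrm S_k)$, let $z\in\Gamma(\Pbb^k,B)$ be a cocycle. Choose $(p_0,\dots,p_{k-1})$ deciding its value, and let $\Pbb_i=\Pbb\restriction p_i$. Put
\[
D^{r,l}=\bigoplus_{\sigma\in[k]^l}\Gamma(\Pbb^r\times\Pbb_\sigma,B).
\]
Restricting $z$ to each $\Pbb^r\times\Pbb_\sigma$ with $r+|\sigma|=k$ gives a total cocycle whose $(k,0)$-component is $z$. Its $(0,k)$-component is a constant, and so lies in $\im\partial$. For $1\leq r\leq k$, column $r$ is exact in degree $k-r$, by $(\mathrm L_{k-r})$ in $V^{\Pbb^r}$. Lemma \ref{chase}(b) shows that $z$ is a coboundary.

We now know that every forcing forces $(\mathrm S_r)$ for all $r\leq k$. For $(\mathrm L_k)$, let $m>k$ and put
\[
D^{r,l}=\bigoplus_{\sigma\in[m\setminus\{0\}]^l}\Gamma(\Pbb_0^r\times\Pbb_\sigma,B).
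\]
Let $D_{\geq2}$ be the part with $r\geq2$. Then $L(\vec\Pbb,B)=\Tot D/\Tot D_{\geq2}$, so it suffices to see that $H^k(\Tot D)$ and $H^{k+1}(\Tot D_{\geq2})$ vanish. The first does because the rows are exact in degrees at most $k$. The second does because, for $2\leq r\leq k+1$, column $r$ is exact in degree $k+1-r\leq k-1<m-1$ by the inductive hypothesis.
\end{proof}

The next lemma says that a cocycle which becomes trivial under the graph of a sufficiently symmetric generic function was already trivial outside a small set of blocks. When we pass to a generic extension, $\Fcal$ and $M$ stay fixed and $K(\Fcal,M)$ is recomputed.

\begin{lem}\label{descent}
Let $\Fcal=(I(f_x))_{x\in X}$, where each $f_x\in{}^\lambda\omega$. Let $k\geq2$, let $\Phi\in K^k(\Fcal,M)$ be a cocycle, and let $\mu$ be an infinite cardinal. Suppose that $\dot g$ is a $\Pbb$-name for an element of ${}^\lambda\omega$ and that the following hold.
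\begin{enumerate}
\item[(i)] $\Pbb$ forces that $\Phi|I(\dot g)$ is a coboundary.
\item[(ii)] For each $l\geq1$, $\Pbb^l$ forces that $\Fcal$ is $(k-1)$-exact.
\item[(iii)] For each $p\in\Pbb$ there is $a_p\in[\lambda]^{<\mu}$ with this property: for each $x\in X$ there is an automorphism $\pi$ of $\Pbb\restriction p$ such that, for all generic $G$ and all $\xi\in\lambda\setminus a_p$,
\[
f_x(\xi)\leq\max\big(\dot g^G(\xi),\dot g^{\pi[G]}(\xi)\big).
\]
\end{enumerate}
Then $\Phi|((\lambda\setminus a)\times\omega)$ is a coboundary for some $a\in[\lambda]^{<\mu}$.
\end{lem}

\begin{proof}
Take $k$ copies of $\Pbb$, adding functions $g_0,\dots,g_{k-1}$. For $\sigma\subseteq k$ let $J_\sigma=\bigcap_{i\in\sigma}I(g_i)$, with $J_\varnothing=\lambda\times\omega$. Put
\[
D^{r,l}=\bigoplus_{\sigma\in[k]^l}\Gamma\big(\Pbb^\sigma,K^r(\Fcal,M)|J_\sigma\big),\qquad(\partial z)_\sigma=\sum_j(-1)^jz_{\sigma^j}|J_\sigma.
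\]
By (i), (ii), and Lemma \ref{chase}(a), $\Phi$ is the $(k,0)$-component of a total cocycle $w$. The $(0,k)$-component of $w$ is a $\Pbb^k$-name for a function supported in finitely many blocks. Choose $(p_0,\dots,p_{k-1})$ deciding that finite set of blocks. Let $a$ be the union of the set of their indices with $a_{p_0},\dots,a_{p_{k-1}}$, and let $S=(\lambda\setminus a)\times\omega$.

Form $D'$ from $D$ by replacing the $i$th copy of $\Pbb$ with $\Pbb_i=\Pbb\restriction p_i$ and restricting all cochains to $S$. The image of $w$ in $\Tot D'$ has $(0,k)$-component zero. By Lemma \ref{chase}(b), it remains only to show that the columns of $D'$ with $r\geq1$ are exact in degrees less than $k$.

Such a column is the product, over $\vec x\in X^r$, of complexes
\[
\widetilde L^l=\bigoplus_{\sigma\in[k]^l}\Gamma\big(\Pbb_\sigma,M(U\cap J_\sigma)\big),\qquad U=S\cap\bigcap_{j<r}I(f_{x_j}).
\]
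Since $U$ meets each block in a finite set, $M(U)$ consists of the finitely supported functions and is unchanged by forcing. Restriction to the sets $J_\sigma$ is a chain map $\rho\colon L(\vec\Pbb,M(U))\to\widetilde L$. We construct a section $e$ of $\rho$; Theorem \ref{mutual} will then finish the proof.

Let $\pi_i$ be the automorphism given by (iii) for $p_i$ and $x_0$. For a $\Pbb_i$-generic $G_i$ and $t\in U$, let $G_i^t=G_i$ if $t\in I(\dot g^{G_i})$, and let $G_i^t=\pi_i[G_i]$ otherwise. In either case $t\in I(\dot g^{G_i^t})$. For $z\in\widetilde L^l$, let $(ez)_\sigma$ be the name whose value at $(G_i)_{i\in\sigma}$ is the function
\[
t\longmapsto\big(\text{the value of }z_\sigma\text{ at }(G^t_i)_{i\in\sigma}\big)(t)\qquad(t\in U).
\]
Only $2^l$ values of $z_\sigma$ are involved, so this function has finite support. The point $t$ belongs to the set $J_\sigma$ computed from $(G_i^t)_{i\in\sigma}$, and $G_i^t$ does not depend on $\sigma$. Hence $e\partial=\partial e$. If $t$ belongs to the set $J_\sigma$ computed from $(G_i)_{i\in\sigma}$, then $G_i^t=G_i$ for all $i\in\sigma$. Hence $\rho e$ is the identity.
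\end{proof}

\section{A vanishing theorem for $\limn{s}\Abf_\lambda[M]$}

We come to the stepping-up theorem. For uncountable $\mu$, its proof reads a Cohen subset of $\mu$ as a sequence of \emph{names} for integers, to be evaluated by the small forcing $\Cbb$. The resulting generic functions add no reals to the extension by $\Cbb$, yet they realize every small pattern occurring there.

\begin{thm}\label{step}
Let $\mu=\mu^{<\mu}$ be an infinite regular cardinal. Let $\Cbb$ be a $\mu$-c.c.\ forcing of size at most $\mu$ with $|\Gamma(\Cbb,\Z)|=\mu$, trivial if $\mu=\omega$. Suppose that for every $\theta\geq\mu$, the product $\Cbb\times\Add(\mu,\theta)$ forces $\Ical_\nu$ to be exact for all $\nu<\mu$. Then for every $\theta\geq\mu^{+\omega}$, this product forces $\Ical_\lambda$ to be exact for all $\lambda\leq\theta$.
\end{thm}

\begin{proof}
Fix an infinite $\lambda$ and let $R=\Gamma(\Cbb,\Z)$. For a set $Y$, let $\Abb_Y$ be the ground model poset of partial functions from $Y\times\lambda$ to $R$ of size less than $\mu$. If $|Y|\geq\mu$, then $\Abb_Y\cong\Add(\mu,|Y\times\lambda|)$. The product $\Cbb\times\Abb_Y$ is $\mu^+$-c.c. Write $c$ for the $\Cbb$-generic and $h=(h_y)_{y\in Y}$ for the generic functions $h_y\colon\lambda\to R$. Define
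\[
g_y(\xi)=\big|h_y(\xi)^c\big|,\qquad\Fcal_Z=(I(g_y))_{y\in Z}\quad(Z\subseteq Y,\ Z\in V).
\]

\begin{claim}\label{small}
Suppose $|Z|\geq\mu$. In $V[c,h]$, if $a\in[\lambda]^{<\mu}$, then every $f\colon a\to\omega$ is the restriction of $g_z$ for some $z\in Z$, and $\Fcal_Z$ is exact on $a\times\omega$.
\end{claim}

\begin{proof}
By Easton's lemma $f\in V[c]$, and by the chain condition of $\Cbb$ we may enlarge $a$ so that $a\in V$. Then $f$ is the evaluation at $c$ of a ground model function $a\to R$. By density, this function is $h_z\restriction a$ for some $z\in Z$. The family $(I(f))_{f\in{}^a\omega}$ is exact on $a\times\omega$ by the hypothesis of the theorem, so the last assertion follows from Lemma \ref{compare}(a).
\end{proof}

\begin{claim}\label{generic}
For all $k\geq1$ and all $Z\subseteq Y$ with $|Z|\geq\mu^{+k}$, the product $\Cbb\times\Abb_Y$ forces that $\Fcal_Z$ is $k$-exact.
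\end{claim}

\begin{proof}
We argue by induction on $k$, for all $Y$ and $Z$ at once. By Claim \ref{small}, $\Fcal_Z$ covers $\lambda\times\omega$. Hence it is $0$-exact, and a $1$-cocycle glues to a function on $\lambda\times\omega$ with finite support on each $I(g_z)$. To settle $k=1$, it suffices to show that a countably infinite set $U$ of points from distinct blocks has infinite intersection with some $I(g_z)$. If $\mu>\omega$, this follows from Claim \ref{small}. If $\mu=\omega$, then $U\in V[h\restriction Y']$ for a countable $Y'$, and by genericity any $z\in Z\setminus Y'$ works.

Now let $k\geq2$. By Lemma \ref{compare}(c), we need only consider a cocycle $\Phi\in K^k(\Fcal_Z,M)$ with $M$ standard, so that $M\in V$. Choose in $V$ a set $Z'\subseteq Z$ of size $\mu^{+(k-1)}$, and let $\Phi'$ be the restriction of $\Phi$ to $(Z')^k$. By induction $\Fcal_{Z'}$ is $(k-1)$-exact. So by Lemma \ref{compare}(b) it is enough to show that $\Phi'$ is a coboundary.

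Each value of $\Phi'$ is a finitely supported function into $M$, and so is coded by an element of $V$. By the $\mu^+$-c.c.\ there is $Y'\in V$ with $Z'\subseteq Y'\subseteq Y$ and $|Y'|=\mu^{+(k-1)}$ such that
\[
\Phi'\in W:=V[c,h\restriction Y'].
\]
Pick $y\in Z\setminus Y'$. In $V[c,h]$, the cocycle $\Phi'|I(g_y)$ is the coboundary of $\vec z\mapsto\Phi(y,\vec z)$. Thus some $q\in\Abb_{Y\setminus Y'}$ forces over $W$ that $\Phi'|I(\dot g_y)$ is a coboundary. We apply Lemma \ref{descent} in $W$ to $\Fcal_{Z'}$, $\Phi'$, $\Pbb=\Abb_{Y\setminus Y'}\restriction q$, and $\dot g_y$.

Condition (i) holds by the choice of $q$. An extension of $W$ by $\Pbb^l$ is an extension of $V$ by $\Cbb\times\Abb_{Y''}$, where $Y''$ consists of $Y'$ and $l$ copies of $Y\setminus Y'$. So (ii) follows from the inductive hypothesis.

For (iii), given $p\in\Pbb$ let $a_p=\{\xi\mid(y,\xi)\in\dom p\}$. Given $z\in Z'$, let $\pi$ act on a condition by adding $2h_z(\xi)$ to its value at $(y,\xi)$, whenever $(y,\xi)$ is in its domain and $\xi\notin a_p$. The restriction of $h_z$ to a ground model set of size less than $\mu$ belongs to $V$. Hence $\pi$ is an automorphism of $\Pbb\restriction p$, and $\pi\in W$. The required inequality holds because $|v|\leq\max(|u|,|u+2v|)$ for all integers $u$ and $v$.

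We obtain $a\in[\lambda]^{<\mu}$ such that $\Phi'|((\lambda\setminus a)\times\omega)$ is a coboundary in $W$, and hence in $V[c,h]$. By Claim \ref{small}, $\Phi'|(a\times\omega)$ is also a coboundary in $V[c,h]$. Therefore so is their sum $\Phi'$.
\end{proof}

If $\theta\geq\max(\lambda,\mu^{+\omega})$, take $Y=Z=\theta$. Then $\Abb_Y\cong\Add(\mu,\theta)$ and $\Fcal_Z$ is forced to be exact. Its members belong to $\Ical_\lambda$, so Lemma \ref{compare}(a) completes the proof.
\end{proof}

Since the conclusion of Theorem \ref{step} has the same form as its hypothesis, it can be iterated.

\begin{cor}\label{beth}
Assume GCH. Let $\mu_0=\omega$ and, for each $i$, let $\mu_{i+1}>\mu_i^{+\omega}$ be regular. Then the full support product $\prod_{i<\omega}\Add(\mu_i,\mu_{i+1})$ preserves cardinals and forces that $\beth_i=\mu_i$ for all $i$ and that $\Ical_\lambda$ is exact for all $\lambda<\beth_\omega$.
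\end{cor}

\begin{proof}
The assertions about cardinals are a case of Easton's theorem \cite[Chapter 15]{Jech}. Let $\Cbb_i=\prod_{j<i}\Add(\mu_j,\mu_{j+1})$. For $i\geq1$, this poset has size $\mu_i$ and is $\mu_{i-1}^+$-c.c., and $|\Gamma(\Cbb_i,\Z)|=\mu_i$. We show by induction on $i$ that, over every $\mu_i$-closed extension of $V$, the poset $\Cbb_i$ forces $\Ical_\lambda$ to be exact for all $\lambda<\mu_i$.

For $i=0$ the widths are finite. For the inductive step, let $V'$ be a $\mu_{i+1}$-closed extension of $V$. The posets $\Cbb_i$ and $\Add(\mu_i,\mu_{i+1})$ and the relevant cardinal arithmetic are the same in $V'$ as in $V$. Any extension of $V'$ by $\Add(\mu_i,\theta)$ is a $\mu_i$-closed extension of $V$. So the hypotheses of Theorem \ref{step} hold in $V'$ for $\mu_i$ and $\Cbb_i$, and its conclusion for $\theta=\mu_{i+1}$ is what we need.

Finally, for each $i$ the full product is the product of $\Cbb_i$ with a $\mu_i$-closed poset.
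\end{proof}

To reach all widths we combine Theorem \ref{step} with a reflection argument.

\begin{thm}\label{compact}
Suppose that $\mu=\aleph_{\omega+1}=2^{\aleph_\omega}$ and that $\kappa$ is strongly compact. Then $\Add(\omega,\mu)\times\Add(\mu,\kappa)$ forces that $2^{\aleph_0}=\aleph_{\omega+1}$ and that $\Ical_\lambda$ is exact for every $\lambda$.
\end{thm}

\begin{proof}
Let $\Cbb=\Add(\omega,\mu)$. The product preserves cardinals, and its reals are added by $\Cbb$, so the continuum is $\mu$. By the countable case of Theorem \ref{step}, applied over each extension by $\Add(\mu,\theta)$, the hypotheses of that theorem hold for $\mu$ and $\Cbb$. Thus our product makes $\Ical_\nu$ exact for all $\nu<\kappa$. Fix $\lambda\geq\kappa$, and partition $\lambda$ into singleton blocks.

\begin{claim}
For all $k\geq1$ and $\theta\geq\kappa$, the product $\Cbb\times\Add(\mu,\theta)$ forces that the family $[\lambda]^{<\kappa}$ of the extension is $k$-exact.
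\end{claim}

\begin{proof}
We use induction on $k$. The case $k=1$ holds because the family contains all countable sets. Let $k\geq2$, let $W$ be an extension by $\Cbb\times\Add(\mu,\theta)$, and let $\Scal=([\lambda]^{<\kappa})^W$. By Lemma \ref{compare}(c), it suffices to consider a cocycle $\Phi\in K^k(\Scal,M)$ in $W$ with $M$ divisible.

Let $j\colon V\to N$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $[\lambda]^{<\kappa}$. There is $b\in N$ with $j[\lambda]\subseteq b\subseteq j(\lambda)$ and $|b|^N<j(\kappa)$. As $N$ is closed under $\mu$-sequences, $j(\Add(\mu,\theta))=\Add(\mu,j(\theta))$. Moreover, $j$ fixes $\Cbb$ and maps $\Add(\mu,\theta)$ isomorphically onto $\Add(\mu,j[\theta])$. Let
\[
\Pbb=\Add(\mu,j(\theta)\setminus j[\theta])^V.
\]
In $W^\Pbb$ the map $j$ extends to an elementary embedding of $W$, and $b\in j(\Scal)$. Since $M$ is divisible, there is in $W^\Pbb$ a homomorphism $\rho\colon j(M)\to M$ such that $\rho\circ j$ is the identity on $M$. For $\vec a\in\Scal^{k-1}$ and $\xi\in\bigcap\vec a$, put
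\[
\Psi(\vec a)(\xi)=\rho\Big(j(\Phi)\big(b,j(\vec a)\big)\big(j(\xi)\big)\Big).
\]
Each $\Psi(\vec a)$ has finite support, and the cocycle identity for $j(\Phi)$ gives $d\Psi=\Phi$. So $\Pbb$ forces that $\Phi$ is a coboundary.

Each $W^{\Pbb^l}$ is an extension of $V$ by $\Cbb\times\Add(\mu,\theta')$ for some $\theta'\geq\kappa$. Its own family $[\lambda]^{<\kappa}$ is $(k-1)$-exact by induction. By the $\mu^+$-c.c., every member of that family is contained in a member of $\Scal$. So $\Scal$ is $(k-1)$-exact in $W^{\Pbb^l}$, by Lemma \ref{compare}(a). Now form in $W$ the double complex
\[
D^{r,l}=\bigoplus_{\sigma\in[k+1]^l}\Gamma\big(\Pbb^\sigma,K^r(\Scal,M)\big).
\]
By Lemma \ref{chase}(a), $\Phi$ is the $(k,0)$-component of a total cocycle. The groups $M(a)$ for $a\subseteq\lambda$ are unchanged by forcing, so each column is a product of complexes as in Theorem \ref{mutual}, with $m=k+1$. The columns are therefore exact in degrees at most $k$, and $\Phi$ is a coboundary in $W$.
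\end{proof}

In the final model let $\Gcal=(a\times\omega)_{a\in[\lambda]^{<\kappa}}$, a family on $\lambda\times\omega$. Then $K(\Gcal,M)=K([\lambda]^{<\kappa},M^\omega)$, so $\Gcal$ is exact. On each $a\times\omega$ the family $(I(f))_{f\in{}^a\omega}$ is exact, and hence so is $\Ical_\lambda$. Lemma \ref{compare}(a) shows that $\Ical_\lambda$ is exact.
\end{proof}

\section{An additivity lemma for sums of towers}

The next lemma, for groups, is due to Bannister \cite{Ban2}. We include a proof along with the version for spectra that we need.

\begin{lem}\label{towers}
Suppose that $\Ical_\lambda$ is exact.
\begin{enumerate}
\item[(a)] Let $\Gbf_\xi=(G_{\xi,m})_{m<\omega}$, for $\xi<\lambda$, be towers of abelian groups, and let $\Gbf=(\bigoplus_\xi G_{\xi,f(\xi)})_{f\in{}^\lambda\omega}$. Then $\bigoplus_\xi\limn{s}\Gbf_\xi\to\limn{s}\Gbf$ is an isomorphism for every $s\geq0$.
\item[(b)] For any towers of spectra $(E_{\xi,m})_{m<\omega}$, for $\xi<\lambda$, the natural map
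\[
\bigvee_{\xi<\lambda}\holim_m E_{\xi,m}\longrightarrow\holim_{f\in{}^\lambda\omega}\bigvee_{\xi<\lambda}E_{\xi,f(\xi)}
\]
is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Writing $p$ for the bonding maps, we have exact sequences
\[
0\to G_{\xi,m}\to\bigoplus_{i\leq m}G_{\xi,i}\to\bigoplus_{i<m}G_{\xi,i}\to0,
\]
with maps $x\mapsto(p\,x)_{i\leq m}$ and $(x_i)_{i\leq m}\mapsto(x_i-p\,x_{i+1})_{i<m}$. They form a short exact sequence of towers, in which the last two towers have projections as bonding maps. The sums over $\xi$ of these two kinds of towers are direct summands of $\Abf_\lambda[M]$, for $M=\bigoplus_{\xi,i}G_{\xi,i}$. The assertion holds for them: in degree $0$ by the computation of $\lim\Abf_\lambda[M]$, and in positive degrees because both sides vanish. Now apply the Five Lemma.

(b) The homotopy groups of the diagram on the right are systems as in (a), so their derived limits vanish in degrees $s\geq2$. The Bousfield--Kan spectral sequence of the homotopy limit \cite[Chapter XI]{BK} is conditionally convergent and degenerates at the second page. It therefore converges strongly \cite[Theorem 7.1]{Boardman}. This gives a natural exact sequence
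\[
0\to\limn{1}\pi_{p+1}\to\pi_p\holim\to\lim\pi_p\to0.
\]
Compare it with the sum of the Milnor sequences of the towers, using (a).
\end{proof}

\section{The relationship between derived limits and strong homology}\label{sec:top}

Embed a metrizable space $X$ as a closed subset of a metric ANR $P$, for instance a normed space. For closed $A\subseteq P$, let $\mathcal N(A)$ be the set of open neighborhoods of $A$, directed by reverse inclusion. For a spectrum $E$ put
\[
\Ebar(A)=\holim_{U\in\mathcal N(A)}E\wedge U_+,\qquad\Ebar_p(A)=\pi_p\Ebar(A).
\]
The system $\mathcal N(A)$ is an ANR-resolution of $A$. Hence for the Eilenberg--Mac Lane spectrum of $M$ we recover $\overline H_p(A;M)$, naturally with respect to inclusions \cite{SSH,Cordier}. We only compare closed subsets of a single space, so $P$ may be kept fixed. For closed $F\subseteq A$, let $\Ebar(A,F)$ be the cofiber of $\Ebar(F)\to\Ebar(A)$.

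\begin{lem}\label{axioms}
All sets below are closed in $P$.
\begin{enumerate}
\item[(a)] $\Ebar(A_0\cup A_1)$ is the homotopy pushout of $\Ebar(A_0)\leftarrow\Ebar(A_0\cap A_1)\to\Ebar(A_1)$. In particular, $\Ebar(A_0,A_0\cap A_1)\simeq\Ebar(A_0\cup A_1,A_1)$.
\item[(b)] Let $(N_f)$ be a decreasing family, indexed by a directed set, of sets containing $F$. If every neighborhood of $F$ contains some $N_f$, then $\Ebar(F)\simeq\holim_f\Ebar(N_f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $(U_0,U_1)$ ranges over $\mathcal N(A_0)\times\mathcal N(A_1)$, the sets $U_0\cup U_1$ are cofinal in $\mathcal N(A_0\cup A_1)$. By normality, the sets $U_0\cap U_1$ are cofinal in $\mathcal N(A_0\cap A_1)$. Each such pair gives a homotopy pushout square of spectra. These are also homotopy pullback squares, and so are preserved by homotopy limits.

(b) The set $\mathcal N(F)$ is the directed union of the sets $\mathcal N(N_f)$. The spectrum $\Ebar(F)$ is the totalization of a cosimplicial spectrum whose terms are products indexed by finite chains in $\mathcal N(F)$. Each chain lies in $\mathcal N(N_f)$ for all sufficiently large $f$. So the assertion holds in each cosimplicial degree, and homotopy limits commute with totalization.
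\end{proof}

Say that the empty space has rank $0$, and that $X$ has rank at most $r+1$ if it has a closed, locally compact subspace $F$ such that $X\setminus F$ has rank at most $r$. These bounds pass to closed subspaces. A space of finite rank in the sense of the introduction has rank at most $r$ for some $r$. Indeed, it is a finite union of locally closed subsets of a compactification, and so has the form
\[
(C_0\setminus C_1)\cup\dots\cup(C_{2r-2}\setminus C_{2r-1})
\]
for a decreasing sequence of compact sets $C_i$. The last difference is locally compact and closed in the space; remove it and repeat.

The following extends the equivalences of \cite{BBM,Ban1,Ban2}, which concern locally compact spaces and integer coefficients.

\begin{thm}\label{equiv}
For an infinite cardinal $\lambda$, the following are equivalent.
\begin{enumerate}
\item $\limn{s}\Abf_\lambda[M]=0$ for all $s\geq1$ and all abelian groups $M$.
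\item Every $\Ebar_*$ is additive on the metrizable spaces of finite rank and weight at most $\lambda$.
\item Every $\Ebar_*$ is compactly supported on the locally compact metrizable spaces of weight at most $\lambda$.
\item Every $\overline H_*(\,\cdot\,;M)$ is additive on sums of $\lambda$ compact metric spaces.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (4). So does (3), by finite additivity. That (4) implies (1) is the computation of Marde\v{s}i\'c and Prasolov \cite{MP}. Let $Y$ be the $(s+1)$-dimensional Hawaiian earring. The sum of $\lambda$ copies of $Y$ has a resolution, indexed by ${}^\lambda\omega$, by sums of finite wedges of spheres. The reduced homology of these wedges contributes just the system $\Abf_\lambda[M]$, in degree $s+1$. Hence $\overline H_1(\coprod_\lambda Y;M)\cong\limn{s}\Abf_\lambda[M]$, whereas $\overline H_1(Y;M)=0$.

Assume (1) and fix $E$. All spaces considered will be closed in $P$ and of weight at most $\lambda$. A partition of such a space $A$ into relatively clopen sets can be indexed by $\lambda$, allowing empty pieces. Call the partition \emph{good} if $\bigvee_\xi\Ebar(A_\xi)\to\Ebar(A)$ is an equivalence. Call $A$ \emph{good} if all of its clopen partitions are. By Lemma \ref{axioms}(a), if $A_0$, $A_1$, and $A_0\cap A_1$ are good, then so is $A_0\cup A_1$.

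\begin{claim}\label{cpt}
Every clopen partition into compact sets is good.
\end{claim}

\begin{proof}
The pieces $A_\xi$ form a discrete family in $P$, so they have pairwise disjoint open neighborhoods. Inside these choose decreasing neighborhood bases $(U_{\xi,m})_{m<\omega}$. The sets $\coprod_\xi U_{\xi,f(\xi)}$ are cofinal in $\mathcal N(A)$. Apply Lemma \ref{towers}(b) to the towers $E\wedge(U_{\xi,m})_+$.
\end{proof}

\begin{claim}\label{rank}
Suppose that all spaces of rank at most $r$ are good. Let $F\subseteq A$ be closed, with $A\setminus F$ of rank at most $r$. If $A$ has a clopen partition $(A_\xi)$ in which each $F_\xi=F\cap A_\xi$ is compact, then $A$ is good.
\end{claim}

\begin{proof}
It suffices to show that every such partition is good. For, given an arbitrary clopen partition, we can then apply this to its common refinement with $(A_\xi)$, both on $A$ and on each of its pieces.

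With the convention that the distance to the empty set is infinite, put
\[
N_{\xi,m}=\{x\in A_\xi\mid\operatorname{dist}(x,F_\xi)\leq2^{-m}\},\qquad N_f=\bigcup_\xi N_{\xi,f(\xi)}.
\]
Since each $F_\xi$ is compact, Lemma \ref{axioms}(b) gives
\begin{equation}\label{cont}
\Ebar(A,F)\simeq\holim_f\Ebar(A,N_f),\qquad\Ebar(A_\xi,F_\xi)\simeq\holim_m\Ebar(A_\xi,N_{\xi,m}).
\end{equation}
Fix $f$, and let $A'=\bigcup_\xi\{x\in A_\xi\mid\operatorname{dist}(x,F_\xi)\geq2^{-f(\xi)}\}$. Then $A=A'\cup N_f$. Both $A'$ and $A'\cap N_f$ are closed and disjoint from $F$, so they have rank at most $r$ and are good. Applying Lemma \ref{axioms}(a) to $A$ and to each $A_\xi$, we see that
\[
\bigvee_\xi\Ebar(A_\xi,N_{\xi,f(\xi)})\longrightarrow\Ebar(A,N_f)
\]
is an equivalence. This map is natural in $f$. By \eqref{cont} and Lemma \ref{towers}(b), it follows that $\bigvee_\xi\Ebar(A_\xi,F_\xi)\simeq\Ebar(A,F)$. Also $\bigvee_\xi\Ebar(F_\xi)\simeq\Ebar(F)$, by Claim \ref{cpt}. The Five Lemma finishes the proof.
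\end{proof}

We prove (2) by induction on the rank, using a variant of Milnor's decomposition into even and odd pieces \cite{Milnor}. Let $F\subseteq A$ be closed and locally compact, with $A\setminus F$ of rank at most $r$. Being metrizable, $F$ is a topological sum of $\sigma$-compact spaces $F_i$. Choose pairwise disjoint relatively open sets $O_i\subseteq A$ with $F_i\subseteq O_i$. By Tietze's theorem there is a continuous $u\colon A\to[0,\infty)$ which vanishes off $\bigcup_iO_i$, is at least $2$ on $F$, and is proper on each $F_i$. Let
\[
A_0=u^{-1}\Big(\bigcup_{n\geq0}[2n,2n+1]\Big),\qquad A_1=u^{-1}\Big(\bigcup_{n\geq0}[2n+1,2n+2]\Big).
\]
Each of $A_0$, $A_1$, and $A_0\cap A_1$ is a topological sum of sets of two kinds: the set $u^{-1}[0,1]$, and sets $O_i\cap u^{-1}(J)$ with $J\subseteq[1,\infty)$ a compact interval or a point. Each such set meets $F$ in a compact set. By Claim \ref{rank} all three spaces are good, and therefore so is $A=A_0\cup A_1$.

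For (3), make the same construction with $F=A$. Now $A_0$, $A_1$, and $A_0\cap A_1$ are sums of compacta. In such a sum, the finite unions of summands are cofinal among the compact sets. So by Claim \ref{cpt}, $\Ebar_*$ is compactly supported on these three spaces. Take the colimit, over compact $K\subseteq A$, of the Mayer--Vietoris sequences of $(K\cap A_0,K\cap A_1)$, and compare it with the sequence of $(A_0,A_1)$. The Five Lemma gives $\colim_K\Ebar_p(K)\cong\Ebar_p(A)$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{equiv} and Corollary \ref{beth}, applied over $L$ with $\mu_1=\aleph_{\omega+1}$. For Theorem \ref{main2}, first force $2^{\aleph_\omega}=\aleph_{\omega+1}$ by a poset smaller than the strongly compact cardinal. This preserves strong compactness, by the L\'evy--Solovay theorem. Then apply Theorems \ref{compact} and \ref{equiv}.

\end{document}
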